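\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rem}{\smallskip\noindent$\star$~}

\begin{document}

\title[Height and width by counting leaves]{A short proof of tail bounds
for the height and width of a random tree with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT$ be a uniformly random plane tree with $n$ nodes and prescribed
numbers of children. Addario-Berry proved that the height and the width of
$\cT$ have sub-Gaussian tails. We give a short, self-contained proof of a
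stronger form of this theorem. The main observation is that a path from the
root to a leaf is the overlap of two depth-first explorations and contains
no other leaf, so that the height is controlled by how evenly these
explorations meet the leaves. Both bounds then follow from a single
application of Doob's inequality, and nodes with one child need no separate
treatment.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{child sequence} is a list $\bc=(c_1,\ldots,c_n)$ of non-negative
integers adding up to $n-1$. Write $c(v)$ for the number of children of a
node $v$, and let $\cT_{\bc}$ be uniformly distributed over the plane
(rooted, ordered) trees whose numbers $c(v)$ form a rearrangement of $\bc$.
Let $n_k$ count the entries of $\bc$ equal to $k$, so that $\cT_{\bc}$ has
$n_0\ge 1$ leaves, and put
\[
|\bc|^2=\sum_{i=1}^n c_i^2,\qquad
\sigma^2=\sum_{i=1}^n (c_i-1)^2=|\bc|^2-n+2,\qquad
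1_{\bc}=\frac{n-2}{n-1-n_1}.
\]
If $Z_k(T)$ denotes the number of nodes of a tree $T$ at depth $k$, then the
\emph{width} of $T$ is $w(T)=\max_k Z_k(T)$ and its \emph{height} is
$h(T)=\max\{k:Z_k(T)>0\}$. When $n_1=n-1$ the tree $\cT_{\bc}$ is a path and
$1_{\bc}$ is undefined; this case is set aside in \cite{ab}, whose main
result is the following.

\begin{thm}[Addario-Berry \cite{ab}]\label{thm:ab}
If $n_1<n-1$, then for all $m\ge 1$,
\[
\p{w(\cT_{\bc})\ge m+2}\le 3e^{-m^2/(1472|\bc|^2)}
\quad\text{and}\quad
\p{h(\cT_{\bc})\ge m}\le 7e^{-m^2/(23552|\bc|^2 1_{\bc}^2)}.
\]
\end{thm}

We prove the next theorem, from which Theorem~\ref{thm:ab} follows with
$1472$ replaced by $16$ and $23552$ by $768$.

\begin{thm}\label{thm:main}
For every child sequence $\bc$ of length $n\ge2$ and every real $m>0$,
\[
\p{w(\cT_{\bc})\ge m+1}\le 4\exp\left(-\frac{m^2}{8\sigma^2}\right)
\quad\text{and}\quad
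\p{h(\cT_{\bc})\ge m}\le 8\exp\left(-\frac{n_0\,m^2}{32\,n(n-n_0)}\right).
\]
\end{thm}

\subsubsection*{\sc Remarks}\mbox{}

\rem The proof in \cite{ab} bounds the queue length of an exploration of the
tree, using a Bernstein-type martingale inequality, a computation of
conditional variances and a case analysis. The queue does not register nodes
with one child. To bound the height, those nodes are therefore contracted
and then reinserted, with the help of negative association and a further
Chernoff bound. We follow the number of leaves explored instead of the
queue, and this second stage disappears. The first stage is replaced by a
martingale that ends in a sum of independent signs.

\rem Addario-Berry and Donderwinkel \cite{ad} improved the height bound of
Theorem~\ref{thm:ab}. Using the Foata--Fuchs bijection, they showed that
$\p{h(\cT_{\bc})\ge x\sqrt n}<5e^{-\delta x^2/2^{12}}$, where
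$\delta=1-n_1/n$. (They work with labelled trees, for which the height has
the same law.) Theorem~\ref{thm:main} contains this result too: by
\eqref{eq:leaves} below, it gives the bound $8e^{-\delta x^2/64}$, and hence,
on taking a square root, the bound $3e^{-\delta x^2/128}$. We do not recover
the estimates of \cite{ad} and of Blanc-Renaudie \cite{br} which show that
large degrees make the tree shorter.

\rem Several ingredients are borrowed. The coding of trees by sequences and
the cycle lemma are classical \cite{dm,lg}. The idea of pairing depth-first
search with its mirror image is due to Addario-Berry, Devroye and Janson
\cite{adj}, and is also used in \cite{ab,bm}; there it is applied to queue
lengths. Marzouk \cite{mar} bounds the width on the scale $\sigma$, and uses
the even spread of leaves along depth-first order in his study of planar
maps. Our martingale is the standard one for the uniform empirical process
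\cite{sw}, and is a continuous-time version of the martingale in \cite{ab}.
Maximal inequalities for randomly permuted sums, and their comparison with
sums of random signs, are likewise well known; see \cite{cs,ps}. Finally,
identity \eqref{eq:overlap} below is a weighted form of the folklore relation
between the depth of a node and its preorder and postorder ranks. What we
believe to be new is its use, with weights that single out the leaves, to
bound the height.

\medskip
We begin by recalling the coding of trees by sequences. We then prove one
concentration bound, valid for any centred weights on the nodes, and obtain
the two halves of Theorem~\ref{thm:main} from two choices of weights. The
only result used without proof is Doob's maximal inequality: if
$(Y_t)_{0\le t\le b}$ is a non-negative right-continuous submartingale and
$a>0$, then $\p{\sup_t Y_t\ge a}\le \e Y_b/a$.

\subsection*{Three orders and the cycle lemma}

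Name the nodes of a plane tree by words in the positive integers: the root
is the empty word, and the $i$th child of $v$ is $vi$. We use three total
orders on words. In each of them a word precedes all its descendants, and
two words neither of which descends from the other are compared as follows.
\begin{enumerate}
\item In \emph{BFS order} the shorter word comes first, and ties are broken
lexicographically.
\item In \emph{lex-DFS order} the word with the smaller letter at the first
disagreement comes first.
\item In \emph{rev-DFS order} the word with the larger letter at the first
disagreement comes first.
\end{enumerate}
A child sequence $(d_1,\ldots,d_n)$ is a \emph{tree sequence} if
$\sum_{i\le k}(d_i-1)\ge0$ for all $k<n$. The next lemma is standard; we
include its proof for completeness.

\begin{lem}\label{lem:cycle}
Let $v_1,\ldots,v_n$ be the nodes of $\cT_{\bc}$, listed in one of the three
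orders, and let $\bC=(C_1,\ldots,C_n)$ be a uniformly random rearrangement
of $\bc$. Exactly one of the $n$ cyclic shifts of $\bC$ is a tree sequence,
and that shift has the law of $(c(v_1),\ldots,c(v_n))$.
\end{lem}

\begin{proof}
Given $(d_1,\ldots,d_n)$, start with a queue holding only the root. At step
$k$, remove the first word of the queue in the chosen order and insert its
first $d_k$ children. Words leave the queue in increasing order, and after
$k$ steps the queue has $1+\sum_{i\le k}(d_i-1)$ elements. So the queue first
empties at step $n$, having produced a tree, exactly when
$(d_1,\ldots,d_n)$ is a tree sequence. This procedure inverts the listing of
child numbers. Hence $(c(v_1),\ldots,c(v_n))$ is uniform over the tree
sequences that rearrange $\bc$.

Let $S_i=\sum_{k\le i}(C_k-1)$, so that $S_n=-1$. For $1\le j\le n$, the
shift of $\bC$ ending with $C_j$ is a tree sequence if and only if
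$S_i-S_j\ge0$ for $j<i\le n$ and $S_i-S_j-1\ge0$ for $1\le i<j$. This says
that $j$ is the first index at which $S_1,\ldots,S_n$ is smallest, so exactly
one shift qualifies. In particular the $n$ shifts of a tree sequence are
distinct. Every tree sequence that rearranges $\bc$ thus arises from exactly
$n$ values of $\bC$, and the qualifying shift is uniform.
\end{proof}

\subsection*{A martingale for weighted explorations}

For a function $f:\{0,1,2,\ldots\}\to\mathbb{R}$ and a set $A$ of nodes,
write $W_f(A)=\sum_{v\in A}f(c(v))$. An \emph{initial segment} of a tree, in
a given order, is the set of its first $k$ nodes for some $k\ge0$.

\begin{lem}\label{lem:main}
Suppose that $\sum_i f(c_i)=0$ and $\sum_i f(c_i)^2\le s^2$, where $s>0$.
Then for each of the three orders and every $z>0$,
\[
\p{W_f(A)\ge z\text{ for some initial segment $A$ of }\cT_{\bc}}
\le 4e^{-z^2/(8s^2)}.
\]
\end{lem}

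\begin{proof}
Let $U_1,\ldots,U_n$ be independent and uniform on $(0,1)$, and generate
$\bC$ by listing the $c_i$ in increasing order of $U_i$. Set
\[
F(t)=\sum_{i=1}^n f(c_i)\I{U_i>t},\qquad 0\le t\le1.
\]
Because $\sum_i f(c_i)=0$, the sum of $f$ over any cyclically consecutive
block of $\bC$ is a difference of two values of $F$. By
Lemma~\ref{lem:cycle}, the probability in the statement is therefore at most
$\p{\max_{[0,1]}|F|\ge z/2}$. Replacing every $U_i$ by $1-U_i$ turns $F(t)$
into $-F(1-t)$, except at jump times, so $\max_{[0,1/2]}|F|$ and
$\max_{[1/2,1]}|F|$ have the same law. It thus suffices to show that
\begin{equation}\label{eq:half}
\p{\max_{[0,1/2]}|F|\ge z/2}\le 2e^{-z^2/(8s^2)}.
\end{equation}

The processes $\I{U_i>t}/(1-t)$, for $0\le t\le1/2$, are independent
martingales. Hence $M_t=F(t)/(1-t)$ is a bounded right-continuous
martingale, with $|M_t|\ge|F(t)|$. Its final value is
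\[
M_{1/2}=\sum_{i=1}^n 2f(c_i)\I{U_i>1/2}=\sum_{i=1}^n\varepsilon_i f(c_i),
\]
where the $\varepsilon_i=2\cdot\I{U_i>1/2}-1$ are independent uniform signs.
For $\lambda>0$, apply Doob's inequality to the submartingale
$\cosh(\lambda M_t)$. As $e^y/2\le\cosh y\le e^{y^2/2}$, the left side of
\eqref{eq:half} is at most
\[
\frac{\e\cosh(\lambda M_{1/2})}{\cosh(\lambda z/2)}
=\frac{\prod_{i=1}^n\cosh(\lambda f(c_i))}{\cosh(\lambda z/2)}
\le 2e^{\lambda^2s^2/2-\lambda z/2}.
\]
Taking $\lambda=z/(2s^2)$ gives \eqref{eq:half}.
\end{proof}

\subsection*{Weights for the width and for the height}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the width, take $f(j)=j-(n-1)/n$. Then $\sum_i f(c_i)=0$, and
$\sum_i f(c_i)^2\le\sigma^2$ because $(n-1)/n$ is the mean of the $c_i$. The
nodes of depth less than $k$ form an initial segment $A_k$ in BFS order, and
their children are the nodes of depths $1,\ldots,k$. Hence
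\[
Z_k(\cT_{\bc})-1=\sum_{v\in A_k}(c(v)-1)\le W_f(A_k),
\]
and the first bound is Lemma~\ref{lem:main} with $z=m$ and $s=\sigma$.

For the height, take $f(j)=1$ for $j\ge1$ and $f(0)=-(n-n_0)/n_0$. Then
\[
\sum_i f(c_i)=0
\qquad\text{and}\qquad
\sum_i f(c_i)^2=\frac{n(n-n_0)}{n_0}=:s^2.
\]
Let $u$ be a deepest node of $\cT_{\bc}$, necessarily a leaf, and let $P$ be
the set of its strict ancestors. Let $L$ and $R$ be the initial segments
consisting of the nodes strictly before $u$ in lex-DFS and in rev-DFS order,
respectively. A node of $P$ lies in both $L$ and $R$. Since $u$ has no
descendants, any node outside $P\cup\{u\}$ lies in exactly one of them. The
whole tree has weight zero, so
\begin{equation}\label{eq:overlap}
W_f(L)+W_f(R)=W_f(P)-f(0).
\end{equation}
No node of $P$ is a leaf, so $W_f(P)=|P|=h(\cT_{\bc})$; also $f(0)<0$. Thus
if $h(\cT_{\bc})\ge m$, then $W_f(L)\ge m/2$ or $W_f(R)\ge m/2$. By
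Lemma~\ref{lem:main}, each of these events has probability at most
$4e^{-m^2/(32s^2)}$, which proves the second bound.
\end{proof}

It remains to translate these bounds into the notation of \cite{ab}.

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
From $\sum_i(c_i-1)=-1$ we get
$n_0-1=\sum_{i:\,c_i\ge2}(c_i-1)\ge n-n_0-n_1$, and so
\begin{equation}\label{eq:leaves}
n_0\ge (n-n_1)/2.
\end{equation}
The assumption $n_1<n-1$ forces $n\ge3$. Consequently $\sigma^2\le|\bc|^2$,
$n\le3(n-2)$ and $1_{\bc}\ge1/2$. Using also $n-n_0\le|\bc|^2$, we find
\[
\frac{n(n-n_0)}{n_0}\le\frac{2n}{n-n_1}\,|\bc|^2
\le 6\cdot1_{\bc}\,|\bc|^2\le12\cdot1_{\bc}^2\,|\bc|^2.
\]
A probability is at most its own square root, so Theorem~\ref{thm:main}
yields
\[
\p{w(\cT_{\bc})\ge m+1}\le 2e^{-m^2/(16|\bc|^2)}
\quad\text{and}\quad
\p{h(\cT_{\bc})\ge m}\le \sqrt8\,e^{-m^2/(768|\bc|^2 1_{\bc}^2)}.
\]
These imply the two stated inequalities.
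\end{proof}

\end{document}
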